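\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\rmd}{\,\mathrm d}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[Two-weight Pitt inequalities for metaplectic operators]{Two-weight Pitt Inequalities and Optimal Bounds for Metaplectic Operators}
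\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giacchi, Oliveira and Tierney recently found the power weights for which a metaplectic operator satisfies Pitt's inequality. We determine the best constant in this inequality, up to factors independent of the operator, and we do so for arbitrary radial non-increasing weights and all exponents $1\le p\le\infty$, $0<q\le\infty$. A one-sided doubling condition may replace monotonicity. The answer is a testing condition that involves the symplectic matrix only through the singular values of its block $B$ and of the restriction of its block $D$ to $\ker(B)$.

For power weights, the best constant is comparable to an explicit monomial in these singular values, with logarithmic corrections at critical exponents. For $p=\infty$ and $q=2$ we compute it exactly. As applications, we obtain two-sided bounds on homogeneous Sobolev spaces and the precise blow-up rate of weighted estimates for harmonic oscillators near a caustic.
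\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pitt's inequality and monotone weights}
Let $\widehat f(\xi)=\int_{\R^n}f(x)e^{-2\pi ix\cdot\xi}\rmd x$. A classical problem asks for which weights $u,w$ one has
\begin{equation}\label{eq:FT}
\|u\,\widehat{wg}\|_q\le K\|g\|_p .
\end{equation}
The case $w=|x|^{-\alpha}$, $u=|\xi|^{-\beta}$ is Pitt's inequality \cite{Pitt}. Its sharp form in $L^2$ reads as follows.

\begin{theorem*}[Sharp Pitt's inequality \cite{Beckner}]
For $p=q=2$ and $0\le\alpha=\beta<n/2$, the best constant in Pitt's inequality is $\pi^\alpha\Gamma(\frac{n-2\alpha}4)/\Gamma(\frac{n+2\alpha}4)$.
\end{theorem*}

For radial non-increasing weights and $p\le q$, inequality \eqref{eq:FT} was characterised by Heinig, Jurkat--Sampson and Muckenhoupt, see \cite{BH} and its references. Sufficient conditions for $q<p$ appear in \cite{BH,RS}. The characterisation for all $1\le p\le\infty$ and $0<q\le\infty$ is due to Saucedo and Tikhonov \cite{ST}.

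\subsection{Metaplectic operators}
Let $\widehat S$ be a metaplectic operator on $L^2(\R^n)$, with projection
\[
S=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in\Sp(n,\R),\qquad r=\rank(B),\qquad m=n-r.
\]
If $r=0$, then $\widehat S$ is a change of variables followed by multiplication by a chirp, so we assume $r\ge1$ throughout. Let $\sigma_1\le\dots\le\sigma_r$ be the non-zero singular values of $B$, and $\tau_1\le\dots\le\tau_m$ the singular values of the injective map $D|_{\ker(B)}$. We write $\sigma$ and $\tau$ for the corresponding diagonal matrices, with $\det\tau=1$ if $m=0$.

We identify functions on $(0,\infty)$ with radial functions. Our object of study is the least $K_S(u,w)\in[0,\infty]$ such that
\begin{equation}\label{eq:main}
\|u\,\widehat S(wg)\|_q\le K_S(u,w)\|g\|_p\qquad\text{for all $g\in L^p(\R^n)$ with $wg\in L^2(\R^n)$.}
\end{equation}
For $w(t)=t^{-\alpha}$ and $u(t)=t^{-\beta}$, with $\alpha,\beta\ge0$, this is the best constant $K_S$ in
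\begin{equation}\label{eq:Pitt}
\big\||\xi|^{-\beta}\widehat Sf\big\|_q\le K_S\big\||x|^\alpha f\big\|_p,\qquad f\in\mathcal S(\R^n).
\end{equation}
Set
\[
\theta=\min\Big\{\frac12,\frac1{p'},\frac1q\Big\},\qquad \frac1s=\Big(\frac1q-\frac1p\Big)_+,
\]
and, when $\theta>0$ and $s<\infty$ respectively,
\[
\mu=\frac1{2\theta}\Big(\frac r{p'}+\frac rq+\frac ms-\alpha-\beta\Big),\qquad
\lambda=\frac m2+\frac s2\Big(\frac r{p'}-\frac rq-\alpha+\beta\Big).
\]
In these parameters, the main theorem of Giacchi, Oliveira and Tierney takes the following form.

\begin{theorem*}[Radial Pitt's inequality \cite{GOT}]
Let $1\le p,q\le\infty$ and $\alpha,\beta\ge0$. Then $K_S<\infty$ precisely in the following cases:
\begin{enumerate}[\rm(A)]
\item $1<p\le q<\infty$, with $p=q$ if $r<n$, and $r/p'-\alpha=r/q-\beta$, $0<\mu\le r$;
\item $q<p$, $r<n$, $\theta>0$, $0<\mu<r$ and $0<\lambda<m$;
\item $r=n$, $p=1$, $q=\infty$ and $\alpha=\beta=0$.
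\end{enumerate}
\end{theorem*}

The proof in \cite{GOT} compares $\widehat S$ with a partial Fourier transform through linear changes of variables, and pays for their operator norms. It gives upper bounds for $K_S$, whose optimality is left open there. For instance, when $r=n$ and $p=q=2$, the bound is a multiple of $\sigma_1^{-\alpha}$.

\subsection{Present contributions}
We strengthen this theorem in three ways:
\begin{itemize}
\item we characterise \eqref{eq:main} for a class of weights containing all non-increasing ones, with bounds for $K_S(u,w)$ that are two-sided and uniform in $S$;
\item we find the optimal dependence of $K_S$ on $S$ throughout (A) and (B);
\item we compute $K_S$ exactly in two families of cases.
\end{itemize}

\medskip\noindent
\textbf{A two-weight characterisation.}
For $M\ge1$, let $\cW(M)$ be the class of Borel functions $w:(0,\infty)\to[0,\infty)$ such that
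\[
w(t')\le Mw(t)\qquad\text{whenever } t\le t'\le2t.
\]
Thus $\cW(1)$ consists of all non-increasing weights, which may vanish or decay arbitrarily fast. If $w\in\cW(M)$ and $h\ge0$, then $w^{(h)}(t):=w(\sqrt{t^2+h^2})$ also belongs to $\cW(M)$.

Put $\sigma_0=0$ and $\sigma_{r+1}=\infty$, and partition $\Z^2$ into the strips
\[
\cR_\kappa=\{(k,j)\in\Z^2:\sigma_\kappa<2^{k+j}\le\sigma_{\kappa+1}\},\qquad \kappa=0,\dots,r.
\]
If $|x|\approx2^k$, $|\xi|\approx2^j$ and $(k,j)\in\cR_\kappa$, then $e^{-2\pi ix\cdot\sigma^{-1}\xi}$ oscillates only in the first $\kappa$ variables. A \emph{rectangle} is a product $I\times J$ of finite intervals of $\Z$. A family of rectangles $I_\nu\times J_\nu$ is \emph{diagonal} if the $I_\nu$ are pairwise disjoint and so are the $J_\nu$.

\begin{definition}\label{def:char}
For $0\le\kappa\le r$ and $t\in\{p',q\}$, define $e_\kappa(t)\in(0,\infty]$ by
\[
\frac1{e_\kappa(t)}=\begin{cases}
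1/t&\text{if $\kappa\theta=0$, or if $\kappa<r$ and $1/t=\theta$},\\
(1/t+\theta-1)_+&\text{otherwise}.
\end{cases}
\]
Let $c_\kappa=(\det\sigma)^{-1/2}(\sigma_1\cdots\sigma_\kappa)^\theta$ and
\begin{gather*}
W_\kappa(k)=2^{k(r/p'-\kappa\theta)}w(2^k),\qquad U_\kappa(j)=2^{j(r/q-\kappa\theta)}u(2^j),\\
\Lambda_\kappa(I\times J)=c_\kappa\|W_\kappa\|_{\ell^{e_\kappa(p')}(I)}\|U_\kappa\|_{\ell^{e_\kappa(q)}(J)}.
\end{gather*}
The \emph{characteristic} of the pair $(u,w)$ is
\[
[u,w]_\sigma=\max_{0\le\kappa\le r}\ \sup\big\|\big(\Lambda_\kappa(I_\nu\times J_\nu)\big)_\nu\big\|_{\ell^s},
\]
where the supremum runs over the finite diagonal families of rectangles contained in $\cR_\kappa$. Empty strips are ignored.
\end{definition}

When $p\le q$ we have $s=\infty$, and single rectangles suffice. Remark \ref{rem:closed} gives an equivalent expression that involves no choice of rectangles.

\begin{theorem}[Two-weight Pitt's inequality]\label{thm:A}
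Let $1\le p\le\infty$, $0<q\le\infty$, and let $u,w\in\cW(M)$, neither identically zero.
\begin{enumerate}[\rm(i)]
\item If $r=n$, then $K_S(u,w)\approx[u,w]_\sigma$.
\item If $r<n$ and $q\le p$, then
\[
K_S(u,w)\approx(\det\tau)^{\frac12-\frac1q}\Big\|\big[u^{(|\tau^{-1}y|)},w^{(|y|)}\big]_\sigma\Big\|_{L^s_y(\R^m)}.
\]
\item If $r<n$ and $p<q$, then $K_S(u,w)=\infty$.
\end{enumerate}
The implicit constants depend only on $n,p,q$ and $M$.
\end{theorem}

\begin{corollary}\label{cor:rank}
For fixed $n,p,q$ and $u,w\in\cW(M)$, the finiteness of $K_S(u,w)$ depends only on $\rank(B)$.
\end{corollary}

When $\sigma$ is scalar and $M=1$, item (i) is another form of the Saucedo--Tikhonov characterisation, and that case is theirs. For general $\sigma$ one faces \eqref{eq:FT} with the non-radial weight $u(|\sigma\xi|)$. Rearranging this weight retains only $\det\sigma$, and the next theorem shows that $\det\sigma$ does not determine the size of the norm.

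\medskip\noindent
\textbf{Optimal bounds for power weights.}
For $0<\mu<r$ and $l=\lfloor\mu\rfloor$, let $\sigma^{[\mu]}=\sigma_1\cdots\sigma_l\,\sigma_{l+1}^{\mu-l}$, and let $\sigma^{[r]}=\det\sigma$. Put
\[
L_\mu(\sigma)=\begin{cases}1+\ln(\sigma_{\mu+1}/\sigma_\mu)&\text{if }\mu\in\{1,\dots,r-1\},\\ 1&\text{otherwise}.\end{cases}
\]
Define $\tau^{[\lambda]}$ and $L_\lambda(\tau)$ in the same way, with $m$ in place of $r$. In case (C) one simply has $K_S=|\det B|^{-1/2}$.

\begin{theorem}[Optimal dependence on $S$]\label{thm:B}
In case {\rm(A)},
\begin{equation}\label{eq:BA}
K_S\approx\frac{(\det\tau)^{\frac12-\frac1q}}{(\det\sigma)^{\frac12}}\big(\sigma^{[\mu]}\big)^\theta\times
\begin{cases}L_\mu(\sigma)^{\theta}&\text{if }q\ne p',\\ L_\mu(\sigma)^{2\theta}&\text{if }q=p'.\end{cases}
\end{equation}
In case {\rm(B)}, where we also allow $0<q<1$,
\begin{equation}\label{eq:BB}
K_S\approx\frac{(\det\tau)^{\frac12-\frac1q}}{(\det\sigma)^{\frac12}}\big(\sigma^{[\mu]}\big)^\theta\big(\tau^{[\lambda]}L_\lambda(\tau)L_\mu(\sigma)\big)^{\frac1q-\frac1p}.
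\end{equation}
The implicit constants depend only on $n,p,q,\alpha,\beta$.
\end{theorem}

\begin{example}
For $p=q=2$ and $0\le\alpha=\beta<r/2$, formula \eqref{eq:BA} becomes
\begin{equation}\label{eq:L2}
K_S\approx\big(\sigma^{[r-2\alpha]}/\det\sigma\big)^{1/2}L_{r-2\alpha}(\sigma).
\end{equation}
In particular, $K_S\approx\|B\|^{-\alpha}$ if $\alpha<1/2$. The constant is then governed by the largest singular value of $B$, whereas the bound of \cite{GOT} quoted above involves the smallest.
\end{example}

\medskip\noindent
\textbf{Exact constants.}
Write $\mathcal I_\mu(\sigma)=\int_0^\infty t^{\mu-1}\prod_i(1+t^2/\sigma_i^2)^{-1/2}\rmd t$, and similarly $\mathcal I_\lambda(\tau)$.

\begin{proposition}\label{prop:exact}
\begin{enumerate}[\rm(i)]
\item If $p=q=2$, $0\le\alpha=\beta<r/2$ and $\sigma_1=\sigma_r$, then
$K_S=(\pi/\sigma_1)^\alpha\,\Gamma(\frac{r-2\alpha}4)/\Gamma(\frac{r+2\alpha}4)$.
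\item If $p=\infty$, $q=2$ and {\rm(B)} holds, then, for all $\sigma$ and $\tau$,
\[
K_S^2=\frac{2\pi^{\alpha+\beta}\,\Gamma(\frac n4-\frac\beta2)^2}{\Gamma(\frac\alpha2)^2\,\Gamma(\beta)\,\Gamma(\frac n2-\beta)}\cdot\frac{\mathcal I_\mu(\sigma)\,\mathcal I_\lambda(\tau)}{\det\sigma}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}
In general we determine the best constants only up to the factors stated in Theorems \ref{thm:A} and \ref{thm:B}. We also do not treat completely arbitrary radial weights. With weights supported on thin annuli, that problem contains the Fourier restriction problem for the sphere; compare \cite{DGT}.
\end{remark}

\medskip\noindent
\textbf{Outline.}
Section \ref{sec:prelim} contains a normal form for $\widehat S$ and two standard lemmas. Section \ref{sec:model}, the core of the paper, treats the model operator with kernel $e^{-2\pi ix\cdot\sigma^{-1}\xi}$. The results above are deduced in Section \ref{sec:meta} and applied in Section \ref{sec:appl}.

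\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We always assume $1\le p\le\infty$ and $0<q\le\infty$. We write $\|T\|$ for the $L^p\to L^q$ (quasi-)norm of an operator, and $\bar q=\min\{q,1\}$, so that $\|\cdot\|^{\bar q}$ is subadditive. The range of $B$ is $R(B)$. The decreasing rearrangement of $H$ is $H^*$, and $\|H\|_{t,\rho}$ is its norm in the Lorentz space $L^{t,\rho}$, see \cite{Hunt}.

Norms of weighted operators are understood as in \eqref{eq:main}; they increase with the weights. By truncation, $L^2$-continuity and Fatou's lemma, it suffices to test them on bounded functions with compact support away from the origin. Mollifying such functions shows that \eqref{eq:main} and \eqref{eq:Pitt} have the same best constant for power weights.

\subsection{The metaplectic group}
We use the following standard facts, valid up to unimodular constants; see \cite[Chapter 4]{Folland}, and \cite{GOT} for our conventions. The map $S\mapsto\widehat S$ is multiplicative and takes direct sums to tensor products. For symmetric $Z$, the matrix $V_Z=\left(\begin{smallmatrix}I&0\\ Z&I\end{smallmatrix}\right)$ corresponds to multiplication by $e^{i\pi Zx\cdot x}$. The matrix $\diag(E^{-1},E^\top)$ corresponds to $f\mapsto|\det E|^{1/2}f(E\,\cdot)$. Finally, $\left(\begin{smallmatrix}0&\sigma\\-\sigma^{-1}&0\end{smallmatrix}\right)$ corresponds to
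\[
\F_\sigma f(\xi)=(\det\sigma)^{-1/2}\widehat f(\sigma^{-1}\xi),\qquad\xi\in\R^r.
\]
The next lemma is an orthogonal version of the separation into effective and singular directions used in \cite{TMO,CGM,GOT}.

\begin{lemma}\label{lem:normal}
We have $K_S(u,w)=K_{S_0}(u,w)$, where
\[
\widehat S_0f(\xi,z)=(\det\tau)^{1/2}\F_\sigma[f(\cdot,\tau z)](\xi),\qquad(\xi,z)\in\R^r\times\R^m.
\]
\end{lemma}

\begin{proof}
Since $B^\top D=D^\top B$, the block $D$ maps $\ker(B)$ into $R(B)^\perp$. This map is injective because $S$ is, and hence bijective. Orthogonal changes of variables on either side of $\widehat S$ do not affect $K_S(u,w)$. By the singular value decomposition, we may therefore assume
\[
B=\begin{pmatrix}\sigma&0\\0&0\end{pmatrix},\qquad D=\begin{pmatrix}D_1&0\\ D_2&\tau\end{pmatrix}.
\]
The relation $B^\top D=D^\top B$ says that $D_1\sigma^{-1}$ is symmetric. So there is a symmetric $Z$ whose first block column has entries $-D_1\sigma^{-1}$ and $-D_2\sigma^{-1}$, and then $ZB+D=\diag(0,\tau)$. Now $V_ZS$ and $S_0$ have the same last $n$ columns, so the symplectic matrix $S_0^{-1}V_ZS$ is of the form $V_{Z'}$. Thus $\widehat S$ is $\widehat S_0$ composed on both sides with multiplications by unimodular functions.
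\end{proof}

\subsection{Two standard lemmas}

\begin{lemma}\label{lem:block}
Let $T$ be linear, let $(E_\nu)$ and $(F_\nu)$ be two finite families of pairwise disjoint sets, and let $T_\nu=\one_{F_\nu}T\one_{E_\nu}$. Then
\[
\Big\|\sum_\nu T_\nu\Big\|=\big\|(\|T_\nu\|)_\nu\big\|_{\ell^s}\le2^{1/q}\|T\|.
\]
\end{lemma}

\begin{proof}
The equality holds because a diagonal map $\ell^p\to\ell^q$ has norm equal to the $\ell^s$ norm of its entries. The inequality is clear if $q=\infty$. Otherwise, let $g_\epsilon=\sum_\nu\epsilon_\nu\one_{E_\nu}g$ with independent random signs. For $\xi\in F_\nu$, flipping $\epsilon_\nu$ shows that $|Tg_\epsilon(\xi)|\ge|T_\nu g(\xi)|$ with probability at least $1/2$. Hence $\sum_\nu\|T_\nu g\|_q^q\le2\E\|Tg_\epsilon\|_q^q\le2\|T\|^q\|g\|_p^q$.
\end{proof}

In any dimension, let $Q_k=\{x:\max_i|x_i|<2^{k+1}\}$ and $\Omega_k=Q_k\setminus Q_{k-1}$. The following is Kolmogorov's argument for lacunary partial sums, combined with interpolation.

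\begin{lemma}\label{lem:max}
The operator $\mathcal Mh=\sup_{N\in\Z}|\widehat{\one_{Q_N}h}|$ is bounded from $L^\rho$ to $L^{\rho',\rho}$ for $1<\rho\le2$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$ with $\one_{Q_0}\le\chi\le\one_{Q_1}$, and put $\chi_N=\chi(2^{-N}\cdot)$. Then $\sup_N|\widehat{\chi_Nh}|$ is dominated by the Hardy--Littlewood maximal function of $\widehat h$. Also $|\chi_N-\one_{Q_N}|\le\one_{\Omega_{N+1}}$, so $\sum_N\|(\chi_N-\one_{Q_N})h\|_2^2\le\|h\|_2^2$. By Plancherel's theorem, $\mathcal M$ is bounded on $L^2$. It also maps $L^1$ to $L^\infty$, and the Marcinkiewicz theorem for Lorentz spaces \cite{Hunt} applies.
\end{proof}

\section{Radial weights for rescaled Fourier transforms}\label{sec:model}

In this section we work on $\R^r$. No implicit constant depends on $\sigma$.

\begin{theorem}\label{thm:model}
If $u,w\in\cW(M)$, then $\|u\F_\sigma w\|\approx[u,w]_\sigma$, with constants depending only on $r,p,q,M$. The same holds, with constants depending also on $\Delta\ge1$, if the strips in Definition \ref{def:char} are enlarged to
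\[
\cR_\kappa^\Delta=\{(k,j):\sigma_\kappa/\Delta\le2^{k+j}\le\Delta\sigma_{\kappa+1}\}.
\]
\end{theorem}

It suffices to prove the lower bound with the strips $\cR^\Delta_\kappa$ and the upper bound with the strips $\cR_\kappa$. We make two reductions.

First, fix an integer $d$ with $2^d\ge2\sqrt r$. Then
\[
M^{-d}w(2^{k+d})\le w(|x|)\le M^dw(2^k),\qquad x\in\Omega_k,
\]
and likewise for $u$. Translation by $(-d,-d)$ maps $\cR_\kappa^\Delta$ into $\cR_\kappa^{4^d\Delta}$ and changes the powers of $2$ in $W_\kappa,U_\kappa$ by constant factors. By monotone convergence, it is therefore enough to treat
\[
T=u\F_\sigma w,\qquad w=\sum_kw_k\one_{\Omega_k},\qquad u=\sum_ju_j\one_{\Omega_j}.
\]
Here $(w_k)$ and $(u_j)$ are \emph{arbitrary} finitely supported non-negative sequences, which replace $w(2^k)$ and $u(2^j)$ in Definition \ref{def:char}.

Second, we may assume $q\le p'$. Indeed, if $q>p'$ we pass to the transpose $w\F_\sigma u:L^{q'}\to L^{p'}$. This exchanges $(u,q)$ with $(w,p')$, and preserves the norm, $\theta$, $s$ and the characteristic. With $q\le p'$, we have $\theta=1/p'$ if $p\le2$, while $\theta=1/2$ and $q<2$ if $p>2$.

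For fixed $\kappa$, we abbreviate
\[
a=e_\kappa(q),\qquad b=e_\kappa(p')\ge1,\qquad U=U_\kappa,\qquad W=W_\kappa.
\]
We split $x=(x',x'')\in\R^\kappa\times\R^{r-\kappa}$ and $\sigma=\diag(\sigma',\sigma'')$. Cubes and shells in the two factors are denoted by $Q_k',\Omega_k'$ and $Q_k'',\Omega_k''$.

\subsection{Necessity}
By Lemma \ref{lem:block}, the lower bound reduces to a single rectangle. So we assume that $(w_k)$ and $(u_j)$ are non-zero and supported in $I$ and $J$, where $I\times J\subset\cR_\kappa^\Delta$, and we prove
\begin{equation}\label{eq:lower}
\|T\|\gtrsim c_\kappa\|W\|_b\|U\|_a.
\end{equation}
If $p=1$, approximate point masses give $\|T\|\ge(\det\sigma)^{-1/2}\|w\|_\infty\|u\|_q$, which is \eqref{eq:lower}. Let then $p>1$, and put
\[
k_0=\min I,\qquad j_0=\min J,\qquad\varepsilon=1/(6r\Delta).
\]

\medskip\noindent
\textbf{Step 1 (removing the non-oscillating variables).}
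Let $T_\flat$ be the operator obtained by deleting the factor $e^{-2\pi ix''\cdot(\sigma'')^{-1}\xi''}$ from the kernel of $T$. Let $k_1=\max I$ and $j_1=\max J$, so that $2^{k_1+j_1}\le\Delta\sigma_i$ for $i>\kappa$. Expanding the inverse of that factor in a power series gives
\[
T_\flat=\sum_\gamma t_\gamma\,(2^{-j_1-1}\xi'')^\gamma\,T\,(2^{-k_1-1}x'')^\gamma,\qquad|t_\gamma|\le\frac{(8\pi\Delta)^{|\gamma|}}{\gamma!}.
\]
The monomials are bounded by $1$ on the supports of $u$ and $w$, so $\|T_\flat\|\lesssim\|T\|$. If $\kappa=0$, then $T_\flat$ has rank one and norm $(\det\sigma)^{-1/2}\|w\|_{p'}\|u\|_q$, and \eqref{eq:lower} follows.

Let $\kappa\ge1$, and set
\[
\widetilde w(x')=\|w(x',\cdot)\|_{p'},\qquad\widetilde u(\xi')=\|u(\xi',\cdot)\|_q,\qquad\widetilde T=\widetilde u\F_{\sigma'}\widetilde w,
\]
with $\widetilde w=w$ and $\widetilde u=u$ if $\kappa=r$. Testing $T_\flat$ on functions $h(x')(w/\widetilde w)^{p'-1}\one_{\{w>0\}}$ gives $\|T_\flat\|\ge(\det\sigma'')^{-1/2}\|\widetilde T\|$. It remains to show that
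\begin{equation}\label{eq:lower2}
\|\widetilde T\|\gtrsim(\det\sigma')^{\theta-1/2}\|W\|_b\|U\|_a.
\end{equation}
Since $\Omega_k'\times Q_k''\subset\Omega_k$, we have
\begin{equation}\label{eq:shell}
\widetilde w\gtrsim w_*:=\sum_kw_k2^{k(r-\kappa)/p'}\one_{\Omega_k'},\qquad
\widetilde u\gtrsim u_*:=\sum_ju_j2^{j(r-\kappa)/q}\one_{\Omega_j'}.
\end{equation}
If $\kappa<r$, then also $Q_{k_0}'\times\Omega_k''\subset\Omega_k$ for $k\ge k_0$, whence
\begin{equation}\label{eq:core}
\widetilde w\gtrsim\big\|(w_k2^{k(r-\kappa)/p'})_k\big\|_{p'}\ \text{ on }Q_{k_0}',\qquad
\widetilde u\gtrsim\big\|(u_j2^{j(r-\kappa)/q})_j\big\|_q\ \text{ on }Q_{j_0}'.
\end{equation}

\medskip\noindent
\textbf{Step 2 ($1<p\le2$).}
There is a cube $E\subset\R^\kappa$ of side $2^{k_0}$ on which $\widetilde w\gtrsim\|W\|_b$. For $\kappa<r$ this follows from \eqref{eq:core}, as $b=p'$. For $\kappa=r$ we have $b=\infty$ and $W(k)=w_k$, and we place $E$ in a shell where $w_k$ is largest.

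For $i\le\kappa$ we have $\sum_{j\ge j_0}\varepsilon\sigma_i2^{-j}\le2\varepsilon\Delta2^{k_0}\le2^{k_0}$. Hence $E$ contains disjoint boxes $E_j$, $j\in J$, with sides $\varepsilon\sigma_i2^{-j}$, $i\le\kappa$. For $\xi'\in Q_j'$, the phase $2\pi x'\cdot(\sigma')^{-1}\xi'$ differs on $E_j$ from its central value by at most $2\pi\kappa\varepsilon\le\pi/3$. Therefore
\[
|\F_{\sigma'}\one_{E_j}|\ge\tfrac12(\det\sigma')^{-1/2}|E_j|\ \text{ on }Q_j',\qquad|E_j|\approx2^{-j\kappa}\det\sigma'.
\]
Testing on $\one_{E_j}/\widetilde w$ and using \eqref{eq:shell}, we get
\[
\|\one_{\Omega_j'}\widetilde T\one_{E_j}\|\gtrsim(\det\sigma')^{-1/2}\|W\|_b|E_j|^{1/p'}u_j2^{jr/q}\approx(\det\sigma')^{\theta-1/2}\|W\|_bU(j).
\]
Lemma \ref{lem:block} now gives \eqref{eq:lower2} with $\|U\|_s$ in place of $\|U\|_a$. By definition $a=s$, unless $q=p'$ and $\kappa<r$. In that case $a=q$, and $\widetilde u\gtrsim\|U\|_a$ on $Q'_{j_0}$ by \eqref{eq:core}. Testing on $\one_{E_{j_0}}/\widetilde w$ alone then yields
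\[
\|\widetilde T\|\gtrsim(\det\sigma')^{-1/2}\big(|E_{j_0}||Q_{j_0}'|\big)^\theta\|W\|_b\|U\|_a,
\]
which is again \eqref{eq:lower2}.

\medskip\noindent
\textbf{Step 3 ($p>2$).}
Here $1/a=1/q-1/2$ and $1/b=1/2-1/p$, so that $\|w_*\|_{L^b}\approx\|W\|_b$ and $\|u_*\|_{L^a}\approx\|U\|_a$. By homogeneity, assume that $\phi=w_*^{b/2}$ and $\psi=u_*^{a/2}$ are unit vectors of $L^2(\R^\kappa)$. We must show that $\|u_*\F_{\sigma'}w_*\|\gtrsim1$. We claim that there is an $f$ with
\begin{equation}\label{eq:claim}
|f|\le\phi,\qquad\int\psi\,|\F_{\sigma'}f|\gtrsim1.
\end{equation}
We obtain it by truncating a random sum of wave packets. Truncation of random sums is a device of \cite{dLKK}; random signs are also used in \cite{ST}, and sums of wave packets in \cite{DGT,GOT}.

Choose powers of two $\delta_i$ with $\varepsilon/2<\delta_i2^{j_0}/\sigma_i\le\varepsilon$, for $i\le\kappa$. Then $\delta_i\le2^{k_0}$. Let $E$ run over the dyadic boxes with sides $\delta_i$, and $G$ over the dyadic cubes of side $2^{j_0}$, with centres $\xi_G$. Up to null sets, $\phi$ and $\psi$ take constant values $\phi_E$ and $\psi_G$ on these sets. With independent random signs, put
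\[
F(x')=\sum_{E,G}\epsilon_{E,G}\,\phi_E\psi_G|G|^{1/2}\one_E(x')e^{2\pi ix'\cdot(\sigma')^{-1}\xi_G}.
\]
Then $\E|F|^2=\phi^2$ and $\E|F|^4\le3\phi^4$. For $\xi'\in G$, keep only the terms with this $G$ and bound the phase as in Step 2. This gives
\[
\E|\F_{\sigma'}F(\xi')|^2\ge\frac{\psi_G^2|G|}{4\det\sigma'}\sum_E\phi_E^2|E|^2\ge\frac14\Big(\frac\varepsilon2\Big)^\kappa\psi_G^2.
\]
By Khinchin's inequality, $\E\int\psi|\F_{\sigma'}F|\ge\eta$ for some $\eta=\eta(r,\Delta)>0$. Let $t=4/\eta$ and $f=t^{-1}F\one_{\{|F|\le t\phi\}}$. The fourth moment bound gives $\E\|F-tf\|_2^2\le3/t^2$. Since $\F_{\sigma'}$ is unitary,
\[
t\,\E\int\psi|\F_{\sigma'}f|\ge\eta-\sqrt3/t\ge\eta/2.
\]
This proves \eqref{eq:claim}.

Let $g=f/w_*$ where $w_*>0$, and $g=0$ elsewhere. Then $|g|\le w_*^{b/p}$, so $\|g\|_p\le1$. With respect to the probability measure $\psi^2\rmd\xi'$, the function $X=|\F_{\sigma'}f|/\psi$ has $L^1$ norm $\gtrsim1$ and $L^2$ norm at most $1$. By H\"older's inequality, its $L^q$ norm is $\gtrsim1$, also when $q<1$. As $u_*^q=\psi^{2-q}$, we conclude that
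\[
\|u_*\F_{\sigma'}(w_*g)\|_q^q=\int X^q\psi^2\gtrsim1.
\]
The lower bound in Theorem \ref{thm:model} is proved.

\subsection{Sufficiency}
Write $T=\sum_{\kappa=0}^rT_\kappa$, where $T_\kappa=\sum_{(k,j)\in\cR_\kappa}\one_{\Omega_j}T\one_{\Omega_k}$. We first show that
\begin{equation}\label{eq:key}
\|T_\kappa\|\lesssim c_\kappa\|W\|_b\|U\|_a,
\end{equation}
and then localise this estimate. If $\kappa\theta=0$, then \eqref{eq:key} is H\"older's inequality. In Steps 1--3 we therefore assume $\kappa\theta>0$, and we define $\rho\in(1,2]$ by $1/\rho'=\theta$.

\medskip\noindent
\textbf{Step 1 (a pointwise bound).}
For $g\in L^p(\R^r)$, put $g_k=g\one_{\Omega_k}$ and
\[
h_k(x')=w_k\int g_k(x',x'')\rmd x'',\qquad H_g=\sup_{N\in\Z}\Big|\sum_{k\le N}\widehat{h_k}\Big|,
\]
where $h_k=w_kg_k$ if $\kappa=r$. For $x\in\Omega_k$ and $\xi\in\Omega_j$,
\[
e^{-2\pi ix''\cdot(\sigma'')^{-1}\xi''}=\sum_\gamma\frac{(-8\pi i)^{|\gamma|}}{\gamma!}(2^{-k-1}x'')^\gamma(2^{-j-1}\xi'')^\gamma\prod_{l>\kappa}\Big(\frac{2^{k+j}}{\sigma_l}\Big)^{\gamma_l}.
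\]
For fixed $j$, the set of $k$ with $(k,j)\in\cR_\kappa$ is an interval. On it, the last product is non-decreasing in $k$ and takes values in $[0,1]$. Summation by parts in $k$ thus gives
\begin{equation}\label{eq:pointwise}
|T_\kappa g(\xi)|\le2(\det\sigma)^{-1/2}u(\xi)\sum_\gamma\frac{(8\pi)^{|\gamma|}}{\gamma!}H_{g^{(\gamma)}}\big((\sigma')^{-1}\xi'\big).
\end{equation}
Here $g^{(\gamma)}=\sum_k(2^{-k-1}x'')^\gamma g_k$ satisfies $|g^{(\gamma)}|\le|g|$.

\medskip\noindent
\textbf{Step 2 (the weight $w$).}
We claim that
\begin{equation}\label{eq:wside}
\|H_g\|_{\rho',\rho}\lesssim\|W\|_b\|g\|_p.
\end{equation}
The function $h_k$ is supported in $Q_k'$, and $\|h_k\|_p\lesssim w_k2^{k(r-\kappa)/p'}\|g_k\|_p$ by H\"older's inequality.

Suppose $p\le2$, so that $\rho=p$. If $\kappa=r$, then $H_g=\mathcal M(wg)$ and $\|W\|_b=\|w\|_\infty$, so Lemma \ref{lem:max} applies. If $\kappa<r$, then $b=p'$. Since $L^{p',p}$ is normable and $|\widehat{h_k}|\le\mathcal Mh_k$,
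\[
\|H_g\|_{p',p}\lesssim\sum_k\|h_k\|_p\lesssim\sum_kW(k)\|g_k\|_p\le\|W\|_{p'}\|g\|_p.
\]

Suppose $p>2$, so that $\rho=2$ and $1/b=1/2-1/p>0$. For $l\ge0$ let $f_l=\sum_kh_k\one_{\Omega'_{k-l}}$. The part of this sum with $k\le N$ equals $\one_{Q'_{N-l}}f_l$, and hence $H_g\le\sum_{l\ge0}\mathcal Mf_l$. The terms of $f_l$ have disjoint supports, and
\[
\|h_k\one_{\Omega'_{k-l}}\|_2\lesssim2^{(k-l)\kappa/b}\|h_k\|_p\lesssim2^{-l\kappa/b}W(k)\|g_k\|_p.
\]
Thus $\|f_l\|_2\lesssim2^{-l\kappa/b}\|W\|_b\|g\|_p$. Applying Lemma \ref{lem:max} and summing in $l$ proves \eqref{eq:wside}.

\medskip\noindent
\textbf{Step 3 (the weight $u$).}
For every $H\ge0$ on $\R^\kappa$, we claim that
\begin{equation}\label{eq:uside}
\|u(\xi)H(\xi')\|_{L^q(\R^r)}\lesssim\|U\|_a\|H\|_{\rho',\rho}.
\end{equation}
Note that $q<\infty$ and
\begin{equation}\label{eq:uside2}
\|u(\xi)H(\xi')\|_q^q\lesssim\sum_ju_j^q2^{j(r-\kappa)}\int_{Q_j'}H^q.
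\end{equation}
If $1/q=\theta$, then $\|H\|_q\lesssim\|H\|_{\rho',\rho}$. For $\kappa<r$ we have $a=q$, and \eqref{eq:uside} follows from \eqref{eq:uside2}. For $\kappa=r$ it is immediate, because $\|U\|_a=\|u\|_\infty$.

If $1/q>\theta$, put $z_i=2^{i\kappa\theta}H^*(2^{i\kappa})$, so that $\|z\|_{\ell^\rho}\approx\|H\|_{\rho',\rho}$. Then $\int_{Q_j'}H^q\lesssim\sum_{i\le j}2^{i\kappa(1-q\theta)}z_i^q$. The right-hand side of \eqref{eq:uside2} is therefore at most a constant times
\[
\sum_{l\ge0}2^{-l\kappa(1-q\theta)}\sum_jU(j)^qz_{j-l}^q\lesssim\|U\|_a^q\|z\|_\rho^q,
\]
where we used $1/a=(1/q-1/\rho)_+$. This proves \eqref{eq:uside}.

Composition with $(\sigma')^{-1}$ multiplies the $L^{\rho',\rho}$ norm by $(\det\sigma')^\theta$. So \eqref{eq:pointwise}, \eqref{eq:wside} and \eqref{eq:uside} give \eqref{eq:key}.

\medskip\noindent
\textbf{Step 4 (localisation).}
Now let $\kappa$ and $\theta$ be arbitrary. We adapt the stopping-time and block decompositions used for Hardy-type operators, see \cite{Sawyer,HS}.

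If $0<\kappa<r$ and the strip is not empty, write $\cR_\kappa=\{N_0\le k+j<N_0+L\}$, and consider the integer intervals
\[
J^i=[iL,(i+1)L),\qquad I^i=(N_0-(i+1)L,N_0-iL],\qquad i\in\Z.
\]
The strip is covered by the two diagonal families of squares $(I^i\times J^i)_i$ and $(I^{i-1}\times J^i)_i$. If $\kappa\in\{0,r\}$, we use instead a single square that contains the supports of the sequences. In each of these squares $I\times J$, the rows
\[
I(j)=\{k\in I:(k,j)\in\cR_\kappa\},\qquad j\in J,
\]
vary monotonically with $j$, and the non-empty ones are intervals containing one fixed endpoint of $I$.

For $k\in I$, let $\omega(k)$ be the $\ell^b$ norm of $W$ on the interval from that endpoint to $k$, inclusive. For $\nu\in\Z$, define the intervals
\[
I_\nu=\{k\in I:2^\nu<\omega(k)\le2^{\nu+1}\},\qquad
J_\nu=\{j\in J:2^\nu<\|W\|_{\ell^b(I(j))}\le2^{\nu+1}\}.
\]
Fix one family of squares. Let $T_\kappa^\circ$ be the corresponding part of $T_\kappa$, and set
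\[
\mathcal E=c_\kappa\big\|\big(2^\nu\|U\|_{\ell^a(J_\nu)}\big)\big\|_{\ell^s},
\]
the norm being taken over all $\nu$ and all squares of the family. We show that
\begin{equation}\label{eq:E}
\|T_\kappa^\circ\|\lesssim\mathcal E\lesssim[u,w]_\sigma.
\end{equation}

Every $(k,j)\in\cR_\kappa\cap(I\times J)$ with $w_k\ne0$ lies in exactly one rectangle $I_{\nu-l}\times J_\nu$ with $l\ge0$. Apply \eqref{eq:key} to the sequences restricted to $I_{\nu-l}$ and $J_\nu$. It shows that the part of $T_\kappa$ on this rectangle has norm $\lesssim c_\kappa2^{\nu-l}\|U\|_{\ell^a(J_\nu)}$. For fixed $l$, these rectangles form a diagonal family as $\nu$ and the square vary. By Lemma \ref{lem:block}, they contribute an operator of norm $\lesssim2^{-l}\mathcal E$. Summing $\bar q$-th powers in $l$ gives the first inequality in \eqref{eq:E}.

For the second, suppose $J_\nu\ne\emptyset$, and choose $j_\nu\in J_\nu$ with the smallest row. Let
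\[
\widetilde I_\nu=\{k\in I(j_\nu):\omega(k)>2^{\nu-1}\}.
\]
Then $\widetilde I_\nu\times J_\nu\subset\cR_\kappa$ and $\widetilde I_\nu\subset I_{\nu-1}\cup I_\nu$. Moreover, $\|W\|_{\ell^b(\widetilde I_\nu)}\ge2^\nu-2^{\nu-1}$ by the triangle inequality, so
\[
c_\kappa2^\nu\|U\|_{\ell^a(J_\nu)}\le2\Lambda_\kappa(\widetilde I_\nu\times J_\nu).
\]
The rectangles $\widetilde I_\nu\times J_\nu$ with $\nu$ even, taken from all the squares of the family, form a diagonal family. So do those with $\nu$ odd. This proves \eqref{eq:E}, and with it Theorem \ref{thm:model}. \qed

\begin{remark}\label{rem:closed}
Let $\omega_\kappa(j)$ be the $\ell^{e_\kappa(p')}$ norm of $W_\kappa$ on $\{k:(k,j)\in\cR_\kappa\}$. Let $J^i$ be as in Step 4, with the single interval $J^0=\Z$ if $\kappa\in\{0,r\}$. Then
\[
[u,w]_\sigma\approx\max_\kappa c_\kappa\Big\|\Big(2^\nu\|U_\kappa\|_{\ell^{e_\kappa(q)}(\{j\in J^i:\ \omega_\kappa(j)>2^\nu\})}\Big)_{i,\nu}\Big\|_{\ell^s}.
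\]
Indeed, for finitely supported sequences $\omega_\kappa(j)$ is comparable to the larger of the (at most two) row norms in Step 4. After summing a geometric series, the right-hand side is comparable to the largest of the quantities $\mathcal E$. Now use \eqref{eq:E} and $[u,w]_\sigma\lesssim\|T\|$. The general case follows by monotone convergence.
\end{remark}

\section{Pitt inequalities for metaplectic operators}\label{sec:meta}

For $h,h'\ge0$, let $N(h,h')=\|u^{(h')}\F_\sigma w^{(h)}\|$, the norm being taken on $\R^r$.

\subsection{Proof of Theorem \ref{thm:A}}
Item (i) follows from Lemma \ref{lem:normal} and Theorem \ref{thm:model}. Let $r<n$, and write $T_y=u^{(|\tau^{-1}y|)}\F_\sigma w^{(|y|)}$ for $y\in\R^m$. By Theorem \ref{thm:model}, item (ii) is a consequence of the exact identity
\begin{equation}\label{eq:fibre}
K_S(u,w)=(\det\tau)^{\frac12-\frac1q}\big\|N(|y|,|\tau^{-1}y|)\big\|_{L^s_y(\R^m)},\qquad q\le p.
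\end{equation}
To prove it, we may take $S=S_0$. The substitution $y=\tau z$ gives
\[
\|u\widehat S_0(wg)\|_q=(\det\tau)^{\frac12-\frac1q}\big\|\,\|T_y[g(\cdot,y)]\|_q\big\|_{L^q_y},
\]
and H\"older's inequality yields ``$\le$'' in \eqref{eq:fibre}.

For the converse, consider the non-zero finite combinations, with coefficients in $\mathbb Q+i\mathbb Q$, of indicators of dyadic cubes in $\R^r$ whose closures avoid the origin. Normalise them in $L^p$ and list them as $g_1,g_2,\dots$. Dyadic averages of a test function converge to it in $L^1$ and do not increase its $L^p$ norm. Since the weights are locally bounded away from the origin, Fatou's lemma gives $\|T_y\|=\sup_i\|T_yg_i\|_q$ for every $y$.

Let $N_l(y)=\max_{i\le l}\|T_yg_i\|_q$, and let $i(y)$ be the first index attaining this maximum. Both are measurable in $y$. Testing on $g(x,y)=\psi(y)g_{i(y)}(x)$, with $\psi$ bounded and compactly supported, we find
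\[
(\det\tau)^{\frac12-\frac1q}\|\psi N_l\|_q\le K_S(u,w)\|\psi\|_p.
\]
If $q\le p$, the converse of H\"older's inequality and the limit $l\to\infty$ give \eqref{eq:fibre}.

If $p<q$ and $K_S(u,w)<\infty$, indicators of small sets show that $N_l=0$ almost everywhere, and so $T_y=0$ for almost every $y$. But a non-zero weight in $\cW(M)$ is positive near the origin, so $T_y\ne0$ for small $y$. This proves (iii). \qed

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Given $\sigma$ and $\widetilde\sigma$ of the same size, each strip of one lies in the corresponding enlarged strip of the other, for a suitable $\Delta$. By Theorem \ref{thm:model}, the two functions $N$ are comparable, uniformly in $h,h'$. This settles the case $r=n$. If $r<n$, choose $c$ with $c^{-1}\le\tau_i\le c$ for all $i$. The definition of $\cW(M)$ gives
\[
N(c|y|,c|y|)\lesssim N(|y|,|\tau^{-1}y|)\lesssim N(|y|/c,|y|/c).
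\]
So \eqref{eq:fibre} is finite if and only if $N(|y|,|y|)\in L^s(\R^m)$. The case $p<q$ is covered by Theorem \ref{thm:A}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Now $w(t)=t^{-\alpha}$ and $u(t)=t^{-\beta}$. Put
\[
\varphi_{\sigma,\mu}(t)=t^\mu\prod_{i=1}^r\min\{1,\sigma_i/t\},\qquad\Phi=(\det\sigma)^{-1/2}\varphi_{\sigma,\mu}^\theta.
\]
On $[\sigma_\kappa,\sigma_{\kappa+1}]$, the function $\varphi_{\sigma,\mu}$ is a multiple of $t^{\mu-\kappa}$. Its maximum is therefore $\sigma^{[\mu]}$. For $0<\mu<r$, the maximum is attained at $\sigma_{\lceil\mu\rceil}$ if $\mu\notin\Z$, and on $[\sigma_\mu,\sigma_{\mu+1}]$ if $\mu\in\Z$. Away from this set, the function decays at least like a fixed power. Hence, for every $c>0$,
\begin{equation}\label{eq:phi}
\int_0^\infty\varphi_{\sigma,\mu}(t)^c\frac{\rmd t}t\approx_{c,\mu}\big(\sigma^{[\mu]}\big)^cL_\mu(\sigma),\qquad0<\mu<r.
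\end{equation}

\medskip\noindent
\textbf{Case (A).}
We have $N(h,h')\le N(0,0)$ by monotonicity, and $N(h,h')\to N(0,0)$ as $h,h'\to0$ by Fatou's lemma. Thus Lemma \ref{lem:normal} if $r=n$, and \eqref{eq:fibre} if $r<n$, give
\begin{equation}\label{eq:diag}
K_S=(\det\tau)^{\frac12-\frac1q}N(0,0).
\end{equation}
It remains to evaluate $[u,w]_\sigma$, with $s=\infty$. Since $r/p'-\alpha=r/q-\beta=\mu\theta$,
\[
W_\kappa(k)=U_\kappa(k)=2^{k(\mu-\kappa)\theta},\qquad c_\kappa W_\kappa(k)U_\kappa(j)=\Phi(2^{k+j})\quad\text{on }\cR_\kappa.
\]
Single points of $\Z^2$ give $[u,w]_\sigma\gtrsim\max\Phi=(\det\sigma)^{-1/2}(\sigma^{[\mu]})^\theta$.

If $\kappa\ne\mu$, the two sequences are non-constant and geometric, so $\Lambda_\kappa(I\times J)\lesssim\max\Phi$ for all $I\times J\subset\cR_\kappa$. The same holds if $\kappa=\mu=r$, because $1/p'+1/q\le1$ forces $e_r(p')=e_r(q)=\infty$.

If $\kappa=\mu<r$, then $c_\kappa=\max\Phi$ and
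\[
\Lambda_\kappa(I\times J)=c_\kappa(\#I)^{1/e_\kappa(p')}(\#J)^{1/e_\kappa(q)}.
\]
Here $1/e_\kappa(t)$ equals $\theta$ if $t=\max\{p',q\}$, and $0$ otherwise. So the two exponents add up to $2\theta$ if $q=p'$, and to $\theta$ if $q\ne p'$. Rectangles in $\cR_\kappa$ have sides $\lesssim L_\mu(\sigma)$. When $L_\mu(\sigma)$ is large, $\cR_\kappa$ contains a square with side comparable to $L_\mu(\sigma)$. This proves \eqref{eq:BA}.

\medskip\noindent
\textbf{Case (B).}
The definitions of $\mu$ and $\lambda$ are equivalent to
\[
\frac r{p'}-\alpha=\mu\theta-\frac{m-\lambda}s,\qquad\frac rq-\beta=\mu\theta-\frac\lambda s.
\]
The dilation $(x,\xi)\mapsto(cx,\xi/c)$ preserves the kernel of $\F_\sigma$, so $N(ch,h'/c)=c^{(2\lambda-m)/s}N(h,h')$. Consequently, for some function $\Psi$,
\[
N(h,h')=h^{-(m-\lambda)/s}(h')^{-\lambda/s}\Psi(hh'),\qquad h,h'>0.
\]
In polar coordinates, \eqref{eq:fibre} separates $\tau$ from $\sigma$:
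\begin{equation}\label{eq:factor}
K_S=(\det\tau)^{\frac12-\frac1q}\Big(\frac12\int_{\mathbb S^{m-1}}|\tau^{-1}y|^{-\lambda}\rmd y\Big)^{1/s}\|\Psi\|_{L^s(\mathrm dt/t)}.
\end{equation}
Since $0<\lambda<m$, the spherical integral is a constant multiple of
\begin{align*}
\int_{|y|\le1}|\tau^{-1}y|^{-\lambda}\rmd y&=\lambda\int_0^\infty t^\lambda\big|\{|y|\le1:|\tau^{-1}y|<1/t\}\big|\frac{\rmd t}t\\
&\approx\int_0^\infty\varphi_{\tau,\lambda}(t)\frac{\rmd t}t\approx\tau^{[\lambda]}L_\lambda(\tau).
\end{align*}
By \eqref{eq:phi}, formula \eqref{eq:BB} follows once we know that $\Psi$ and $\Phi$ have comparable norms in $L^s(\mathrm dt/t)$.

Theorem \ref{thm:model}, applied to a single point $(k,j)$ with $2^k\approx h$ and $2^j\approx h'$, gives $\Psi\gtrsim\Phi$. Conversely, let $1/\rho'=\theta$. The Hausdorff--Young and Minkowski inequalities give, for every $\kappa$ and $\xi''$,
\[
\|\F_\sigma f(\cdot,\xi'')\|_{L^{\rho'}(\R^\kappa)}\le c_\kappa\int\|f(\cdot,x'')\|_{L^\rho(\R^\kappa)}\rmd x''.
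\]
Given $X,Y>0$, choose $\kappa$ with $\sigma_\kappa<XY\le\sigma_{\kappa+1}$. As $\rho\le p$ and $q\le\rho'$, H\"older's inequality yields
\[
\|\one_{\{|\xi|\le Y\}}\F_\sigma\one_{\{|x|\le X\}}\|\lesssim c_\kappa X^{\frac r{p'}-\kappa\theta}Y^{\frac rq-\kappa\theta}=X^{\frac r{p'}-\mu\theta}Y^{\frac rq-\mu\theta}\Phi(XY).
\]
Split $\R^r$ into the ball $|x|\le h$, numbered $k=0$, and the annuli $2^{k-1}h<|x|\le2^kh$, $k\ge1$. On the $k$-th piece, $w^{(h)}\approx(2^kh)^{-\alpha}$. Doing the same in $\xi$, we obtain
\[
\Psi(t)^{\bar q}\lesssim\sum_{k,j\ge0}\big(2^{-k(m-\lambda)/s}2^{-j\lambda/s}\Phi(2^{k+j}t)\big)^{\bar q}.
\]
Minkowski's inequality in $L^{s/\bar q}(\mathrm dt/t)$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:exact}}
Item (i) follows from \eqref{eq:diag}, a dilation, and Beckner's theorem in dimension $r$.

For (ii), note that $\mu=r+n/2-\alpha-\beta$ and $\lambda=n/2-\alpha+\beta$. So (B) implies $\alpha>0$ and $0<\beta<n/2$. Let $\gamma_c=e^{-\pi c|\cdot|^2}$, and recall that
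\begin{equation}\label{eq:sub}
|\cdot|^{-\delta}=\frac{\pi^{\delta/2}}{\Gamma(\delta/2)}\int_0^\infty c^{\delta/2}\gamma_c\frac{\rmd c}c,\qquad\delta>0.
\end{equation}
By Plancherel's theorem, there is a positive Gaussian $G_c$ on $\R^r$ such that
\[
\int\gamma_c\,\widehat S_0f_1\overline{\widehat S_0f_2}=\iiint f_1(x,y)\overline{f_2(\widetilde x,y)}\,G_c(x-\widetilde x)\gamma_c(\tau^{-1}y)\rmd x\rmd\widetilde x\rmd y=:\mathcal Q_c(f_1,f_2).
\]
The kernel is non-negative. By \eqref{eq:sub} and monotone convergence, the supremum of $\||\xi|^{-\beta}\widehat S_0f\|_2^2$ over $f\in L^2$ with $|f|\le|\cdot|^{-\alpha}$ is therefore
\[
K_S^2=\frac{\pi^\beta}{\Gamma(\beta)}\int_0^\infty c^\beta\mathcal Q_c(|\cdot|^{-\alpha},|\cdot|^{-\alpha})\frac{\rmd c}c
=\frac{\pi^{\alpha+\beta}}{\Gamma(\frac\alpha2)^2\Gamma(\beta)}\iiint(t_1t_2)^{\frac\alpha2}c^\beta\mathcal Q_c(\gamma_{t_1},\gamma_{t_2})\frac{\rmd t_1\rmd t_2\rmd c}{t_1t_2c}.
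\]
A Gaussian integration gives
\[
\mathcal Q_c(\gamma_{t_1},\gamma_{t_2})=\prod_{i=1}^r(t_1+t_2+\sigma_i^2t_1t_2c)^{-1/2}\prod_{i=1}^m(t_1+t_2+c/\tau_i^2)^{-1/2}.
\]
Change variables to
\[
\eta=\frac{t_1}{t_1+t_2},\qquad t=\Big(\frac{t_1+t_2}{t_1t_2c}\Big)^{1/2},\qquad v=\Big(\frac c{t_1+t_2}\Big)^{1/2},\qquad
\frac{\rmd t_1\rmd t_2\rmd c}{t_1t_2c}=\frac{2\rmd\eta\rmd t\rmd v}{\eta(1-\eta)tv}.
\]
The triple integral becomes
\[
\frac{2\,\mathcal I_\mu(\sigma)\,\mathcal I_\lambda(\tau)}{\det\sigma}\int_0^1\big(\eta(1-\eta)\big)^{\frac n4-\frac\beta2-1}\rmd\eta,
\]
and the last factor equals $\Gamma(\frac n4-\frac\beta2)^2/\Gamma(\frac n2-\beta)$. \qed

\subsection{Estimates on homogeneous Sobolev spaces}
Let $\|f\|_{\dot H^\alpha}=\||\xi|^\alpha\widehat f\|_2$. The following corollary gives the true size of an operator norm that is bounded from above in \cite{GOT}.

\begin{corollary}
Let $l=\rank(C)\ge1$, and let $\varsigma$ be the diagonal matrix of the non-zero singular values of $C$, in increasing order. For $0\le\alpha<l/2$,
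\[
\|\widehat S\|_{\dot H^\alpha\to\dot H^{-\alpha}}\approx_{n,\alpha}\big(\varsigma^{[l-2\alpha]}/\det\varsigma\big)^{1/2}L_{l-2\alpha}(\varsigma).
\]
\end{corollary}

\begin{proof}
As in \cite{GOT}, conjugate $\widehat S$ by the Fourier transform. The resulting metaplectic operator has upper-right block $-C$, and \eqref{eq:L2} applies to it.
\end{proof}

\section{An application to Schr\"odinger equations}\label{sec:appl}

Consider the harmonic oscillator
\[
\mathcal H=\sum_{i=1}^n\Big(-\frac1{8\pi^2}\partial_{x_i}^2+\frac12\omega_i^2x_i^2\Big),\qquad\omega_i>0.
\]
The propagator $e^{-2\pi it\mathcal H}$ is metaplectic, with $B_t=\diag(\sin(\omega_it)/\omega_i)$. Suppose that $B_{t_0}$ has rank $d$ with $0<d<n$, so that the flow refocuses in some directions but not in all. As $t\to t_0$, the bound of \cite{GOT} for the norm below is of order $|t-t_0|^{-\alpha}$. The actual behaviour is as follows.

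\begin{proposition}
As $t\to t_0$, with $t\ne t_0$,
\[
\big\||x|^{-\alpha}e^{-2\pi it\mathcal H}|x|^{-\alpha}\big\|_{L^2\to L^2}\approx
\begin{cases}
1&\text{if }0\le\alpha<d/2,\\
\ln(1/|t-t_0|)&\text{if }\alpha=d/2,\\
|t-t_0|^{d/2-\alpha}&\text{if }d/2<\alpha<n/2.
\end{cases}
\]
\end{proposition}

\begin{proof}
For $t\ne t_0$ close to $t_0$, the block $B_t$ is invertible. Its $n-d$ smallest singular values are comparable to $|t-t_0|$, and the others are comparable to $1$. Insert these values in \eqref{eq:L2}, with $r=n$.
\end{proof}

\end{document}
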